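\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[Exercise boundaries for jump diffusions]{Regularity and analyticity of exercise boundaries for jump diffusions with arbitrary L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite horizon obstacle problem for a L\'evy process with nondegenerate Gaussian part and an arbitrary L\'evy measure. We first show that the free boundary is $C^{1,\alpha}$ in space and time near regular points, and that the whole exercise boundary of the American put on a basket of $d$ assets has this regularity. We then show that the exercise boundary is real analytic if $d=1$, whereas for $d=2$ a single atom in the L\'evy measure can prevent it from being $C^3$.
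\end{abstract}

\maketitle

\section{Introduction}

We study the free boundary $\partial\{w>0\}$ in the parabolic obstacle problem
\begin{equation}\label{main}
\min\{\cH w+f,\,w\}=0\quad\text{in }\Omega\subset\R^{d+1},\qquad \cH:=\partial_t-\cL,
\end{equation}
for the second order integro-differential operator
\begin{equation}\label{L}
\cL w=\tr(AD^2w)+b\cdot Dw-rw+\int\big(w(x+z)-w(x)-\chi_{B_1}(z)Dw(x)\cdot z\big)\,\nu(dz).
\end{equation}
Here $A$ is a positive definite matrix, $b\in\R^d$, $r\ge0$, and $\nu$ is a measure on $\R^d\setminus\{0\}$ with
\begin{equation}\label{levy}
\int\min\{|z|^2,1\}\,\nu(dz)<\infty .
\end{equation}
Nothing else is asked of $\nu$. It may have infinite mass, atoms and no symmetry, and the integral in \eqref{L} need not have an order less than two.

\medskip

The motivation is the American put. Let $(L_t)$ be the L\'evy process with generator $\cL+r$, which models the logarithms of $d$ asset prices. For this application we make the usual assumptions
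\begin{equation}\label{put}
r>0,\qquad \int_{|z|>1}e^{z_i}\nu(dz)<\infty,\qquad \cL e^{x_i}=-q_ie^{x_i}\ \text{ with }q_i\ge0,\qquad i=1,\dots,d.
\end{equation}
Put $S(x)=\sum_ie^{x_i}$. The price of the put with strike $K>0$ and time to maturity $t$ is
\[
u(x,t)=\sup_{0\le\tau\le t}\mathbb E\big[e^{-r\tau}\varphi(x+L_\tau)\big],\qquad\varphi=(K-S)^+,
\]
where $\tau$ runs over stopping times. The \emph{exercise boundary} is $\Gamma=\partial\{u>\varphi\}\cap\{t>0\}$.

\medskip

When $\nu=0$ the theory is well developed. We refer to \cite{C77,C98,CPS} for the obstacle problem, to \cite{Sch,F} for smoothness and analyticity in the one dimensional Stefan problem, to \cite{CC,DL} for one asset and to \cite{LS,DS} for several. With jumps and $d=1$, Pham \cite{Ph} and Lamberton and Mikou \cite{LM} proved continuity of $\Gamma$, the latter in general L\'evy models. For \emph{finite} $\nu$, Yang, Jiang and Bian \cite{YJB} proved that $\Gamma$ is $C^1$ under a restriction on the parameters. Bayraktar and Xing \cite{BX1} removed the restriction, and obtained $C^\infty$ under a regularity assumption on the jump distribution. They allow a variable volatility, but they need a classical solution, which they point out is not to be expected for infinite $\nu$. For infinite $\nu$ they later proved $W^{2,1}_p$ regularity of the price \cite{BX2}. For two dimensional jump diffusions, continuity of stopping surfaces is proved in \cite{CDP}. The theory for $A=0$, see \cite{CF,CRS,BFR,FRS}, concerns kernels of a fixed order. We know of no earlier result that gives smoothness of $\Gamma$ for a general $\nu$ when $d=1$, or differentiability for a general $\nu$ when $d\ge2$.

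\medskip

Our first result holds in every dimension. Regular points and the class $C^{1,\alpha}$ are defined in Section 2, and the full statements are Theorems \ref{thm:reg} and \ref{thm:basket}.

\begin{theorem}\label{thmA}
Near a regular point, the free boundary of \eqref{main} is a $C^{1,\alpha}$ hypersurface in space and time for every $\alpha<1$. Under \eqref{put}, the whole exercise boundary $\Gamma$ is such a hypersurface.
\end{theorem}

The starting point is an idea of Mou and Zhang \cite{MZ}, who used it for interior estimates for Isaacs equations. Condition \eqref{levy} alone makes the nonlocal term disappear under blow-up, uniformly in the base point. Although there is no rate, a compactness argument with suitable cut-offs then transfers H\"older estimates from the limiting local equation.

For $w$ itself this is not enough. Since $w$ grows quadratically away from the free boundary, the nonlocal term survives its blow-up. It acts as a continuous right hand side for which no Dini modulus is available, so the results of \cite{LiM} do not apply. We use the idea on the first derivatives of $w$ instead. They solve a linear equation, and the difference between one of them and the best multiple of another has to be controlled only to order $1+\alpha<2$. At this order the nonlocal term does disappear.

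\medskip

Our second result concerns higher regularity, which turns out to depend on the dimension. See Theorems \ref{thm:analytic} and \ref{thm:notC3}.

\begin{theorem}\label{thmB}
Assume \eqref{put}. If $d=1$, then $\Gamma=\{x=g(t)\}$ with $g$ real analytic in $(0,\infty)$. If $d=2$ and $\nu$ is a nonzero point mass at a point $z$ with $z_1z_2<0$, then $\Gamma$ is not of class $C^3$.
\end{theorem}

Thus for one asset no condition on the jumps is needed for smoothness, not even finite activity. As in Schaeffer's treatment of the Stefan problem \cite{Sch}, we pass to a frame that moves with the boundary. In one dimension this change commutes with the jumps. The derivatives of the price with respect to strike and maturity then solve a semilinear system, in which the small jumps are a small perturbation by \eqref{levy}. In two dimensions the jumps carry the singularity of $D^2u$ from one part of $\Gamma$ across another.

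We do not treat the case $A=0$ or singular points, and for $d\ge2$ we do not determine the exact regularity between $C^{1,\alpha}$ and $C^3$.

\section{Notation and Preliminaries}

We write $X=(x,t)$, $\rho\circ X=(\rho x,\rho^2t)$, and
\[
Q_\rho(X_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2),\qquad Q^-_\rho(X_0)=Q_\rho(X_0)\cap\{t\le t_0\}.
\]
The center is omitted when it is $0$. The symbol $D$ denotes spatial derivatives, and $\one=(1,\dots,1)$. Equations and inequalities hold in the sense of distributions. We set
\[
w_{X_0,\rho}(X)=\rho^{-2}w(X_0+\rho\circ X).
\]
A $C^1$ hypersurface of $\R^{d+1}$ is \emph{of class $C^{1,\alpha}$} if its unit normal is nowhere parallel to the time axis and is locally $\alpha$-H\"older continuous for the distance $|x-x'|+|t-t'|^{1/2}$.

\begin{definition}\label{def}
Let $\Omega$ be open and $f$ locally Lipschitz in $\Omega$. A solution of \eqref{main} is a bounded Lipschitz function $w\ge0$ on $\R^{d+1}$ such that $\cH w+f\ge0$ in $\Omega$, with equality in $\Omega\cap\{w>0\}$. A point $X_0$ of $\Gamma(w):=\Omega\cap\partial\{w>0\}$ is \emph{nondegenerate} if
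\[
\limsup_{\rho\to0}\rho^{-2}\sup_{Q^-_\rho(X_0)}w>0 .
\]
It is \emph{regular} if, in addition, $\limsup_{\rho\to0}|\{w=0\}\cap Q_\rho^-(X_0)|/|Q^-_\rho|>0$.
\end{definition}

For local questions we put $\cH$ in a normal form. A linear change of $x$ gives $A=I$. Let $\eps_0\in(0,1]$ be the constant of Lemma \ref{lem:int} below, and choose $\delta$ with $\int_{B_\delta}|z|^2\nu(dz)\le\eps_0$. The Lipschitz function
\[
-rw+\int_{B_\delta^c}\big(w(x+z,t)-w(x,t)\big)\,\nu(dz)
\]
is absorbed in $f$. The remaining drift is removed by a change $x\mapsto x+tb'$. These operations preserve all the notions above. Hence we may suppose that
\begin{equation}\label{normal}
\cH=\partial_t-\Delta-J,\qquad Jv=\int\big(v(x+z)-v(x)-Dv(x)\cdot z\big)\nu(dz),\qquad\int|z|^2\nu(dz)\le\eps_0 .
\end{equation}
The same reduction applies to a bounded solution of a linear equation with bounded right hand side.

In the normal form, define $\nu_\rho$ by $\int F\,d\nu_\rho=\rho^2\int F(z/\rho)\,\nu(dz)$, and let $J_\rho$, $\cH_\rho$ be the corresponding operators. Then $\nu_\rho$ has the same second moment as $\nu$, and
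\[
\cH_\rho w_{X_0,\rho}(X)=(\cH w)(X_0+\rho\circ X).
\]

The following form of the maximum principle goes back to Caffarelli's proof of directional monotonicity \cite{C98}.

\begin{lemma}\label{lem:mp}
Let $\cL$ be as in \eqref{L} and $T>0$. There is $C_0=C_0(\cL,T)$ with the following property. Let $\eps>0$, let $O\subset\R^{d+1}$ be open, and let $Z$ be bounded and continuous on $\R^d\times[t_0-T,t_0]$. Suppose that on this slab
\[
Z\ge-\eps,\qquad Z\ge0\text{ outside }O,\qquad\cH Z\ge C_0\eps\ \text{ in }O\cap\big(B_1(x_0)\times(t_0-T,t_0)\big).
\]
Then $Z(X_0)\ge0$. For the operators $\cH_\rho$, the constant $C_0$ depends only on $d$ and $T$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta(0)=0$ and $\zeta=1$ outside $B_1$. Put
\[
\psi=\zeta(x-x_0)+(t_0-t)/T,\qquad C_0=1+\sup|\cH\psi|,\qquad\Psi=Z+\eps\psi,
\]
the supremum being taken over the slab. If $Z(X_0)<0$, then $\{\Psi\le\Psi(X_0)/2\}$ is a compact subset of $O\cap(B_1(x_0)\times(t_0-T,t_0])$. Mollify $\Psi$ with a kernel that uses only earlier times. If its radius is small, the mollified function $\Psi'$ attains a negative minimum over its slab of definition at a point of this compact set. There $\cH\Psi'\le0$. But $\cH$ commutes with convolution, so $\cH\Psi'\ge\eps$ there, a contradiction.
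\end{proof}

Next we record an interior estimate. The iteration in its proof is the one used in \cite{K} for local equations.

\begin{lemma}\label{lem:int}
Let $p=2d+4$. There is $\eps_0=\eps_0(d)$ such that the following holds under \eqref{normal}, for every $\rho>0$. If $v$ is bounded and measurable, $|v|\le M(1+|x|^2)$ for $|t|<1$, and $|\cH_\rho v|\le M$ in $Q_1$, then
\[
\|v\|_{W^{2,1}_p(Q_{1/2})}\le C(d)M .
\]
In particular $v$ and $Dv$ are bounded and H\"older continuous in $Q_{1/2}$.
\end{lemma}

\begin{proof}
For $U\in C_c^\infty(\R^{d+1})$, Taylor's formula gives $\|J_\rho U\|_p\le\eps_0\|D^2U\|_p$. For small $\eps_0$, the $L^p$ estimate for the heat equation therefore yields
\[
\|U_t\|_p+\|D^2U\|_p\le C\|\cH_\rho U\|_p .
\]
Multiply $v$ by a cut-off in $x$ that equals $1$ in $B_2$. This changes $\cH_\rho v$ in $Q_1$ by at most $CM\int|z|^2\nu_\rho(dz)$. After mollifying, we may assume that $v$ is smooth and compactly supported in $x$, with $|v|\le CM$ and $|\cH_\rho v|\le CM$ in $Q_{7/8}$.

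Take $\xi_k\in C_c^\infty(Q_{7/8})$ such that $\xi_0=1$ in $Q_{1/2}$, $\xi_{k+1}=1$ within distance $c2^{-k}$ of the support of $\xi_k$, and $|D\xi_k|^2+|D^2\xi_k|+|\partial_t\xi_k|\le C4^k$. We have
\[
\cH_\rho(\xi_kv)=\xi_k\cH_\rho v+v\cH_\rho\xi_k-2D\xi_k\cdot Dv-\int\big(\xi_k(x+z)-\xi_k(x)\big)\big(v(x+z)-v(x)\big)\nu_\rho(dz).
\]
The part $|z|>c2^{-k}$ of the integral has $L^p$ norm at most $C4^kM$. In the other part $v$ may be replaced by $\xi_{k+1}v$, so its norm is at most $C2^k\|D(\xi_{k+1}v)\|_p$. By interpolation, $a_k=\|\partial_t(\xi_kv)\|_p+\|D^2(\xi_kv)\|_p$ satisfies
\[
a_k\le C2^k\|D(\xi_{k+1}v)\|_p+C4^kM\le\tfrac18a_{k+1}+C4^kM .
\]
Since $v$ is smooth, $a_k=O(4^k)$. Iteration gives $a_0\le CM$.
\end{proof}

Finally we quote two facts about local equations.

\begin{lemma}\label{lem:classical}
{\rm(a)} Two positive harmonic functions in the epigraph of a globally Lipschitz function, both vanishing continuously on its boundary, are proportional.

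{\rm(b)} Let $U\ge0$ solve $U_t-\Delta U=-\chi_{\{U>0\}}$ for $t\le0$. Suppose that $U_t$ and $D^2U$ are bounded, $U(0)=0$, and $\sup_{Q_\rho^-}U\ge c\rho^2$ for all $\rho>0$. Then either $U$ is a polynomial, or $U_{0,\rho_k}\to\frac12((x\cdot n)^+)^2$ locally uniformly in $\{t\le0\}$, for some $\rho_k\to0$ and some unit vector $n$.
\end{lemma}

Part (a) is a standard consequence of the boundary Harnack principle \cite[Chapter 11]{CS}. Part (b) is contained in \cite[Sections 6, 7]{CPS}. Indeed, the Weiss energy \cite{W} is monotone, and is constant only on homogeneous solutions. The nontrivial homogeneous solutions are half-space solutions and polynomials, and the polynomials have the larger energy. So if $U$ has a polynomial blow-up, its energy is constant and $U$ is that polynomial.

\section{Weak Convergence Lemma}

In this section and the next we assume \eqref{normal}. The following lemma is a version of \cite[Lemma 3.1]{MZ} for functions of subquadratic growth.

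\begin{lemma}\label{lem:weak}
Let $1\le\gamma<2$. Then $\omega(\rho):=\int\min\{|z|^2,|z|^\gamma\}\,\nu_\rho(dz)\to0$ as $\rho\to0$. Moreover:

{\rm(i)} If $|\phi|\le M(1+|x|^\gamma)$ in $\R^d$, $|x_0|\le R$, and $|D\phi|+|D^2\phi|\le M$ in $B_\eta(x_0)$, then
\[
|J_\rho\phi(x_0)|\le C(R,\eta)M\omega(\rho).
\]

{\rm(ii)} If $\rho_k\to0$ and $|v_k|\le M(1+|x|^\gamma)$ on $\R^d\times(t_1,t_2)$, then $J_{\rho_k}v_k\to0$ there in the sense of distributions.
\end{lemma}

\begin{proof}
We have $\omega(\rho)=\int\min\{|z|^2,\rho^{2-\gamma}|z|^\gamma\}\,\nu(dz)$, which tends to $0$ by dominated convergence. In (i) the integrand of $J_\rho\phi(x_0)$ is bounded by $C(R,\eta)M\min\{|z|^2,|z|^\gamma\}$.

For (ii), let $\phi$ be a test function, and let $\xi(x)$ be a cut-off equal to $1$ near its support. By (i), $J_{\rho_k}((1-\xi)v_k)\to0$ uniformly on that support. The functions $\xi v_k$ are uniformly bounded, and the adjoint operator satisfies
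\[
\|J_\rho^*\phi\|_1\le\int\min\{|z|^2\|D^2\phi\|_1,\,2|z|\|D\phi\|_1\}\,\nu_\rho(dz)\le C\omega(\rho).\qedhere
\]
\end{proof}

We will often use the following case of (i). Multiplying functions with uniform subquadratic growth by a fixed cut-off changes their images under $\cH_\rho$ by $o(1)$, uniformly on compact subsets of the interior of the set where the cut-off equals $1$.

\section{$C^{1,\alpha}$ Regularity}

Let $w$ be a solution of \eqref{main}. We first need bounds that make its rescalings compact.

\begin{lemma}\label{lem:c11}
We have $D^2w\in L^\infty_{\rm loc}(\Omega)$. For each compact $\cK\subset\Omega$ there is $C$ such that
\begin{equation}\label{growth}
w\le C\rho^2,\quad|Dw|\le C\rho\quad\text{in }Q_\rho(X_0),\qquad\text{for all }X_0\in\cK\cap\{w=0\},\ \rho>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and convex, with $0\le\beta'\le1$ and $\beta=0$ on $(-\infty,\eps]$. In $\{w>0\}$, Lemma \ref{lem:int} and convexity give $\cH\beta(w)\le\beta'(w)\cH w\le|f|$. In $\{w<\eps\}$ we have $\cH\beta(w)\le0$. Letting $\beta(s)\to s^+$ we find $|\cH w|\le|f|$ in $\Omega$. Hence $w\in W^{2,1}_{p,\rm loc}(\Omega)$.

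Define
\[
\theta(\rho)=\sup\Big\{s^{-2}\sup_{Q_s(X_0)}w:\ s\ge\rho,\ X_0\in\cK\cap\{w=0\}\Big\}.
\]
If $\theta$ is unbounded, there are $\rho_k\to0$ and $X_k\in\cK\cap\{w=0\}$ such that $W_k=w_{X_k,\rho_k}/\theta(\rho_k)$ satisfies
\[
W_k(0)=0,\qquad\sup_{Q_1}W_k\ge\tfrac12,\qquad0\le W_k\le R^2\ \text{ in }Q_R\text{ for }R\ge1 .
\]
Also $\partial_tW_k\to0$ and $\cH_{\rho_k}W_k\to0$ locally uniformly. By Lemma \ref{lem:int}, a subsequence converges locally uniformly to some $W=W(x)\not\equiv0$. Let $\xi(x)$ be a cut-off. In the interior of $\{\xi=1\}$,
\[
\cH_{\rho_k}(\xi W_k)=\cH_{\rho_k}W_k+J_{\rho_k}\big((1-\xi)W_k\big)\ge\cH_{\rho_k}W_k .
\]
Lemma \ref{lem:weak}(ii), applied to $\xi W_k$, gives $-\Delta W\ge0$. Since $W\ge0$ and $W(0)=0$, we get $W\equiv0$, a contradiction. This proves the first bound in \eqref{growth}. The second follows from Lemma \ref{lem:int} applied to $w_{X_0,\rho}$ for small $\rho$, and from the Lipschitz bound for large $\rho$.

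Now let $w(X_1)>0$, and let $\rho$ be the largest radius with $Q_\rho(X_1)\subset\{w>0\}$, capped by a small constant. By \eqref{growth} on a slightly larger compact set, $v=\partial_jw_{X_1,\rho}$ satisfies $|v|\le C(1+|x|)$ for $|t|<1$. Also $|\cH_\rho v|\le C\rho$ in $Q_1$. Lemma \ref{lem:int} gives $|D^2w(X_1)|\le C$, locally uniformly in $X_1$. On $\{w=0\}$ we have $D^2w=0$ almost everywhere.
\end{proof}

By Lemma \ref{lem:c11} and dominated convergence, $h:=f-Jw$ is continuous in $\Omega$, and
\begin{equation}\label{local}
w_t-\Delta w=-h\chi_{\{w>0\}}.
\end{equation}
Suppose that $X_k\in\Gamma(w)$, $X_k\to X_\infty\in\Omega$ and $\rho_k\to0$. A subsequence of $w_{X_k,\rho_k}$ then converges locally uniformly, together with its spatial gradient, to a function $U\ge0$. The derivatives $U_t$ and $D^2U$ are bounded, and
\begin{equation}\label{limit}
U(0)=0,\qquad U_t-\Delta U=-h(X_\infty)\chi_{\{U>0\}}\quad\text{in }\R^{d+1}.
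\end{equation}
If $h(X_\infty)\le0$, the strong maximum principle gives $U=0$ for $t\le0$. Hence $h(X_0)>0$ at a nondegenerate point $X_0$. For $X_1\in\overline{\{w>0\}}$ near such a point and for small $\rho$, we have the classical bound
\begin{equation}\label{nondeg}
\sup_{Q^-_\rho(X_1)}w\ge c\rho^2 .
\end{equation}
It follows from \eqref{local} by applying the maximum principle to $w-c(|x-x_1|^2+t_1-t)$ in $\{w>0\}$.

The next proposition is the main step. The normalization in Step 3 follows Serra \cite{Se}, and expansions of one derivative in terms of another are used in \cite{AR}. That a boundary which is Lipschitz in time becomes stationary under blow-up is also exploited in \cite{JKO}.

\begin{proposition}\label{prop}
Let $X_0\in\Gamma(w)$ be nondegenerate. Suppose that, near $X_0$, the function $w$ is nondecreasing in all directions of $\R^{d+1}$ close to $(e_d,0)$. Then near $X_0$ the set $\Gamma(w)$ is a hypersurface of class $C^{1,\alpha}$ for every $\alpha<1$.
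\end{proposition}

\begin{proof}
\emph{Step 1.} Put $V=\partial_dw$. By monotonicity, in a neighborhood $\mathcal N$ of $X_0$ we have
\begin{equation}\label{cone}
\{w>0\}=\{x_d>g(x',t)\},\qquad|Dw|+|w_t|\le CV,
\end{equation}
with $g$ Lipschitz in $(x',t)$. We may assume $h\ge c>0$ in $\mathcal N$. By Lemma \ref{lem:int}, $w_t$ is continuous in $\mathcal N\cap\{w>0\}$, and by \eqref{cone} it tends to $0$ at $\Gamma(w)$. Thus $w\in C^1(\mathcal N)$. Let $\Sigma$ be the part of $\Gamma(w)$ in a small compact neighborhood of $X_0$.

\emph{Step 2.} Let $X_k\in\Sigma$ and $\rho_k\to0$, and let $U$ be a limit as in \eqref{limit}. By \eqref{cone},
\[
|\partial_tw_{X_k,\rho_k}|\le C\rho_k|Dw_{X_k,\rho_k}|,
\]
so $U$ does not depend on $t$. Along a subsequence the rescaled graphs converge locally uniformly to a Lipschitz graph $x_d=g_\infty(x')$. The function $U$ vanishes below it. It is positive above it, by \eqref{nondeg} and monotonicity. For $e$ near $e_d$, the functions $\partial_eU$ are nonnegative and harmonic in the epigraph and vanish on its boundary. By Lemma \ref{lem:classical}(a) they are multiples of $\partial_dU$. Hence $U$ depends on one variable, and
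\begin{equation}\label{half}
U=\tfrac12h(X_\infty)\big((x\cdot n)^+\big)^2,\qquad|n|=1,\quad n\cdot e_d\ge c .
\end{equation}
In particular, the rescaled graphs converge to $\{x\cdot n=0\}$. Since the sequences were arbitrary, there is $\rho_0>0$ such that, writing $X+\rho e_d=(x+\rho e_d,t)$,
\begin{equation}\label{Vlow}
V(X+\rho e_d)\ge c\rho\qquad\text{for }X\in\Sigma,\ 0<\rho\le\rho_0 .
\end{equation}

\emph{Step 3.} Fix $\alpha\in(0,1)$, and let $v$ be one of $\partial_1w,\dots,\partial_{d-1}w,w_t$. Multiply $v$ and $V$ by a cut-off supported in $\mathcal N$ and equal to $1$ near $\Sigma$, and decrease $\rho_0$. Then $v$ and $V$ are bounded, continuous, and zero on $\{w=0\}$. Moreover $\cH v$ and $\cH V$ are bounded in $\{w>0\}$ near $\Sigma$. For $X\in\Sigma$ and $\rho\le\rho_0$ let
\[
\kappa_\rho(X)=\frac vV(X+\rho e_d),\qquad\theta(\rho)=\sup_{X\in\Sigma}\ \sup_{\rho\le s\le\rho_0}s^{-1-\alpha}\sup_{Q_s(X)}|v-\kappa_s(X)V| .
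\]
The numbers $\kappa_\rho(X)$ are bounded by \eqref{cone}. Evaluating at $X+s'e_d$ and using \eqref{Vlow}, we get
\begin{equation}\label{dyadic}
|\kappa_{s'}(X)-\kappa_s(X)|\le C\theta(s)s^\alpha\qquad\text{for }s/2\le s'\le s\le\rho_0 .
\end{equation}

We claim that $\theta$ is bounded. If not, there are $X_k\in\Sigma$ and $\rho_k\to0$ such that
\[
E_k(X)=\frac{\big(v-\kappa_{\rho_k}(X_k)V\big)(X_k+\rho_k\circ X)}{\theta(\rho_k)\rho_k^{1+\alpha}}
\]
satisfies $\sup_{Q_1}|E_k|\ge\frac12$. By construction $E_k(e_d,0)=0$. Summing \eqref{dyadic} over dyadic scales and using \eqref{growth}, we obtain
\begin{equation}\label{Egrowth}
|E_k|\le CR^{1+\alpha}\quad\text{in }Q_R,\qquad R\ge1 .
\end{equation}
For $R\rho_k>\rho_0$ this holds simply because $v$ and $V$ are bounded. Let $O_k=\{w_{X_k,\rho_k}>0\}$. Then $E_k=0$ outside $O_k$, and for fixed $R$ and large $k$,
\[
|\cH_{\rho_k}E_k|\le C\rho_k^{1-\alpha}/\theta(\rho_k)\to0\quad\text{in }O_k\cap Q_R .
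\]
By Step 2 we may assume that the boundaries of $O_k$ converge to $\{x\cdot n=0\}$.

We need a bound for $E_k$ near this hyperplane. Fix $R\ge1$ and $\eta\in(0,1)$. Let $\xi\in C_c^\infty(B_{R+3})$ be a cut-off equal to $1$ in $B_{R+2}$, and put
\[
Z=M\beta(x\cdot n+2\eta)\pm\xi E_k,\qquad\beta(s)=1-e^{-s^+}.
\]
For $|t|\le(R+1)^2$ we have $Z\ge-C(R)$, and $Z\ge0$ outside $O_k$. For large $k$, the set $O_k\cap Q_{R+1}$ lies in $\{x\cdot n>-\eta\}$, at a fixed distance from the corner of $\beta$. By \eqref{Egrowth} and Lemma \ref{lem:weak}(i),
\[
\cH_{\rho_k}Z\ge Me^{-R-3}-o(1)\quad\text{in }O_k\cap Q_{R+1}.
\]
Lemma \ref{lem:mp} applies with a large $M=M(R)$ that does not depend on $\eta$. It gives
\[
|E_k|\le M(x\cdot n+2\eta)^+\quad\text{in }Q_R,\text{ for all large }k .
\]

This bound and Lemma \ref{lem:int} show that a subsequence of $E_k$ converges locally uniformly in $\R^{d+1}$. The limit $E$ is continuous and vanishes in $\{x\cdot n\le0\}$. By Lemma \ref{lem:weak}(ii) it is caloric in $\{x\cdot n>0\}$. Its odd reflection is an entire caloric function with growth $R^{1+\alpha}$, hence is affine in $x$ and independent of $t$. So $E=a(x\cdot n)^+$, and $E(e_d,0)=0$ forces $a=0$. This contradicts $\sup_{Q_1}|E|\ge\frac12$ and proves the claim.

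\emph{Step 4.} By the claim and \eqref{dyadic}, $\kappa_\rho$ converges on $\Sigma$ to a function $\kappa$, with
\[
|\kappa_\rho-\kappa|\le C\rho^\alpha,\qquad|v-\kappa(X)V|\le C\rho^{1+\alpha}\ \text{ in }Q_\rho(X).
\]
Let $X,X'\in\Sigma$ be at small parabolic distance $\rho$. Evaluating the last inequality, with radius $3\rho$, at $X'+\rho e_d$ gives $|\kappa(X)-\kappa(X')|\le C\rho^\alpha$.

By \eqref{Vlow}, the level sets $\{w=\eps\}$ near $X_0$ are graphs of $C^1$ functions $g_\eps$, and $g_\eps\to g$ uniformly. The derivative of $g_\eps$ in the variable corresponding to $v$ is $-v/V=-\kappa_{g_\eps-g}$. It converges uniformly to $-\kappa$. Therefore $g\in C^1$, and $D_{x'}g$ and $\partial_tg$ are $\alpha$-H\"older continuous for the parabolic distance.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $\cL$ be as in \eqref{L} and \eqref{levy}, let $w$ solve \eqref{main}, and let $X_0$ be a regular point. Then, in a neighborhood of $X_0$, the set $\Gamma(w)$ is a hypersurface of class $C^{1,\alpha}$ for every $\alpha<1$.
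\end{theorem}

\begin{proof}
We use the normal form, and put $h_0=h(X_0)>0$. Take a blow-up $U$ at $X_0$ along radii that realize the positive density. Its zero set in $Q_1^-$ has positive measure, and $\sup_{Q^-_\rho}U\ge c\rho^2$ by \eqref{nondeg}. So $U$ is not a polynomial in $\{t\le0\}$.

By Lemma \ref{lem:classical}(b), a diagonal argument and a rotation, some sequence $w_{X_0,\rho}$, $\rho\to0$, converges to a solution $U'$ of \eqref{limit} that equals $U_0:=\frac12h_0(x_d^+)^2$ for $t\le0$. The function $|U'-U_0|$ is subcaloric by Kato's inequality. It is bounded on finite time intervals because $U'_t$ is bounded. Hence $U'=U_0$ everywhere.

Let $W=w_{X_0,\rho}$ with $\rho$ in this sequence. For $\sigma=(e,\tau)$ with $|e-e_d|\le\frac12$ and $|\tau|\le\tau_0$, put
\[
v^s=\frac{W(\cdot+s\sigma)-W}{s},\qquad Z=\xi\,(4v^s-W),
\]
where $\xi\in C_c^\infty(B_4)$ is a cut-off equal to $1$ in $B_3$. We have $4\partial_eU_0-U_0\ge0$ in $B_4$, and $W_t$ is bounded uniformly in $\rho$. So, given $\eps>0$, we have $Z\ge-\eps$ for $|t|\le4$ once $\rho$, $\tau_0$ and $s$ are small. Clearly $Z\ge0$ on $\{W=0\}$.

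In $\{W>0\}\cap Q_2$ we have $\cH_\rho v^s\ge-C\rho$, by Definition \ref{def} and the Lipschitz continuity of $f$. By \eqref{growth}, $v^s$ grows at most linearly. By Lemma \ref{lem:c11}, $\xi W$ is bounded in $C^{1,1}_x$. Lemma \ref{lem:weak}(i) and \eqref{local} therefore give, in the same set,
\[
\cH_\rho(\xi v^s)\ge-o(1),\qquad\cH_\rho(\xi W)=-h_0+o(1)\qquad\text{as }\rho\to0 .
\]
Thus $\cH_\rho Z\ge h_0/2$ there. With $\eps=h_0/(2C_0)$, Lemma \ref{lem:mp} yields $4v^s\ge W\ge0$ in $Q_1$. Now apply Proposition \ref{prop}.
\end{proof}

\section{Regularity of the Exercise Boundary}

From now on $\cL$ is the operator \eqref{L}, and \eqref{put} holds. The price $u$ is bounded and continuous. The supermartingale and martingale properties of the Snell envelope say that, for $t>0$,
\begin{equation}\label{vi}
\cH u\ge0,\qquad\cH u=0\quad\text{in }\{u>\varphi\};
\end{equation}
see \cite[Section 2]{LM}. Let $\cE=\{u=\varphi,\ t>0\}$, with time slices $\cE_t$. Since $A>0$, we have $u>0$ for $t>0$. Hence $\cE\subset\{S<K\}$, and $\cE$ is the zero set in $\{t>0\}$ of
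\[
\tilde w:=u-K+S\ge0 .
\]

\begin{lemma}\label{lem:basic}
The function $u$ is nondecreasing in $t$, and is Lipschitz in $\R^d\times[t_1,\infty)$ for each $t_1>0$. The function $\tilde w(\cdot,t)$ is nondecreasing in each $x_i$. It is convex in $(e^{x_1},\dots,e^{x_d})$ and in $x$.
\end{lemma}

\begin{proof}
Monotonicity in $t$ is clear, and $u$ is Lipschitz in $x$ because $\varphi$ is. Let $T_t\phi=\mathbb E[e^{-rt}\phi(\cdot+L_t)]$. The processes $e^{-rt+L^i_t}$ are supermartingales. So for $\tau\le s$ the conditional expectation of $e^{-rs}(K-S)(x+L_s)$ at time $\tau$ is at least $e^{-r\tau}(K-S)(x+L_\tau)-rKs$. Taking positive parts, we get $u(\cdot,s)\le T_s\varphi+rKs$. By dynamic programming,
\[
u(\cdot,t+s)-u(\cdot,t)\le T_t\big(u(\cdot,s)-\varphi\big)\le T_{t+s}\varphi-T_t\varphi+rKs .
\]
The law of $L_t$ has a nondegenerate Gaussian convolution factor, so $\partial_tT_t\varphi=\cL T_t\varphi$ is bounded for $t\ge t_1$. This gives the Lipschitz bound in time.

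The same supermartingale property gives $u(x,t)-u(x+se_i,t)\le e^{x_i+s}-e^{x_i}$ for $s>0$, which is the monotonicity of $\tilde w$. Finally, $u$ is a supremum of convex functions of $(e^{x_i})$, so $\tilde w$ is convex in these variables. Being nondecreasing in them, it is also convex in $x$.
\end{proof}

Thus $w=u-\varphi$, extended to $t<t_1$ independently of $t$, solves \eqref{main} in $\{S<K\}\times(t_1,\infty)$ with the locally Lipschitz function $f=-\cL\varphi$. Near $\cE$ it equals $\tilde w$. By Lemmas \ref{lem:int} and \ref{lem:c11}, $Du$ is continuous for $t>0$. Define
\[
Y:=\one\cdot D\tilde w-\tilde w=\one\cdot Du-u+K .
\]
This function is bounded and continuous, and
\begin{equation}\label{Y}
Y\ge0,\qquad Y=0\ \text{ on }\cE,\qquad\cH Y=rK\ \text{ outside }\cE .
\end{equation}
To see the first inequality, note that $e^{-s}u(x+s\one,t)$ is the price with strike $Ke^{-s}$. For $s>0$ it is at least $u(x,t)-K(1-e^{-s})$. Now differentiate at $s=0$.

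The positive source in \eqref{Y} gives both a Lipschitz bound and nondegeneracy.

\begin{lemma}\label{lem:lip}
For each $t_1>0$ there are $\Lambda,c>0$ such that
\begin{equation}\label{PY}
0\le u_t\le\Lambda Y\qquad\text{for }t\ge t_1,
\end{equation}
\begin{equation}\label{hopf}
Y(x_0+s\one,t_0)\ge c\tanh s\qquad\text{for }(x_0,t_0)\in\Gamma,\ t_0\ge2t_1,\ s>0 .
\end{equation}
Moreover $\cE=\{(x'+s\one,t):x'\perp\one,\ s\le g(x',t)\}$ for a finite, locally Lipschitz function $g$, and $\Gamma$ is its graph.
\end{lemma}

\begin{proof}
For $0<s<t_1/4$ let
\[
Z=\Lambda Y-\frac{u(x,t)-u(x,t-s)}{s}.
\]
For $t\ge t_1/2$ we have $Z\ge-C$ by Lemma \ref{lem:basic}. On $\cE$ we have $Z\ge0$. Outside $\cE$, \eqref{vi} and \eqref{Y} give $\cH Z\ge\Lambda rK$. For large $\Lambda$, Lemma \ref{lem:mp} with $T=t_1/2$ yields $Z\ge0$ for $t\ge t_1$. This proves \eqref{PY}.

Since $Y\le\one\cdot D\tilde w$ and $\partial_i\tilde w\ge0$, it follows that for $t\ge t_1$ the function $\tilde w$ is nondecreasing in the direction $(\Lambda\one,-1)$, and in all directions close to $(\one,0)$. In particular,
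\begin{equation}\label{shift}
\cE_t-\Lambda(t_0-t)\one\subset\cE_{t_0}\qquad\text{for }t_1\le t\le t_0 .
\end{equation}

Suppose that some $\cE_{t_0}$ is empty. By \eqref{shift} with $t_0/2$ in place of $t_1$, so is $\cE_t$ for $t_0/2\le t\le t_0$. Lemma \ref{lem:mp} applied to $Y-c$, with $c>0$ small, gives $Y(\cdot,t_0)\ge c$. On the other hand, convexity and $u\le K$ give $Y(x,t_0)\le\tilde w(x+\one,t_0)\le S(x+\one)$, which is arbitrarily small. Hence all slices are nonempty. They lie in $\{S<K\}$, so the monotonicity gives the graph representation.

Let $(x_0,t_0)\in\Gamma$. The convex set $\cE_{t_0}$ has a supporting half-space $\{(x-x_0)\cdot e\le0\}$. By monotonicity $e_i\ge0$, and we normalize $e\cdot\one=1$. By \eqref{shift},
\[
Z=Y-c\tanh\big((x-x_0)\cdot e-\Lambda(t_0-t)\big)
\]
is nonnegative on $\cE$ for $t_0-t_1\le t\le t_0$. Also $Z\ge-c$, and $\cH Z\ge rK-Cc$ outside $\cE$. For small $c$, Lemma \ref{lem:mp} gives $Z(\cdot,t_0)\ge0$, which implies \eqref{hopf}.
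\end{proof}

\begin{theorem}\label{thm:basket}
Assume \eqref{put}. For every $d\ge1$ and every $\alpha<1$, the exercise boundary $\Gamma$ is a hypersurface of class $C^{1,\alpha}$.
\end{theorem}

\begin{proof}
Let $(x_0,t_0)\in\Gamma$. Integrating \eqref{hopf} gives $\tilde w(x_0+s\one,t_0)\ge cs^2/4$ for small $s>0$, so the point is nondegenerate. We have seen that $\tilde w$ is nondecreasing in all directions close to $(\one,0)$. After passing to the normal form and rotating, Proposition \ref{prop} applies.
\end{proof}

With two assets, smoothness can fail.

\begin{theorem}\label{thm:notC3}
Assume \eqref{put}, $d=2$ and $\nu=\lambda\delta_z$, where $\lambda>0$ and $z_1z_2<0$. For every $t_0>0$ there is a point $(x_0,t_0)\in\Gamma$ near which $\Gamma$ is not a $C^3$ hypersurface.
\end{theorem}

\begin{proof}
\emph{Step 1.} Write $\cE_{t_0}=\{sz+\sigma\one:\sigma\le G(s)\}$. The function $G$ is concave and $C^1$. It tends to $-\infty$ as $s\to\pm\infty$, because $\cE_{t_0}\subset\{S<K\}$. Hence $G(s_0+1)=G(s_0)$ for some $s_0$. This gives two points $x_0$ and $x_0+z$ of $\partial\cE_{t_0}$. Let $n_0$ and $n_1$ be the outer unit normals at these points.

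The set $\cE_{t_0}$ is convex in the variables $e^{x_i}$, so it contains the point with coordinates $x_{0,i}+\log\frac{1+e^{z_i}}2$. Each of them exceeds $x_{0,i}+z_i/2$. By monotonicity $x_0+z/2$ is an interior point, so $G'(s_0)>0>G'(s_0+1)$. Thus $n_0$ and $n_1$ are linearly independent. Put $X_0=(x_0,t_0)$. By \eqref{half}, for some $a>0$,
\begin{equation}\label{far}
\rho^{-2}\tilde w(x_0+z+\rho x,\,t_0+\rho^2t)\to a\big((x\cdot n_1)^+\big)^2\quad\text{locally uniformly as }\rho\to0 .
\end{equation}

\emph{Step 2.} We have $\cH\tilde w=\cH'\tilde w-\lambda\tilde w(\cdot+z)$, where $\cH'$ is a differential operator with constant coefficients and principal part $\cH^0=\partial_t-\tr(AD^2)$. With $O=\{\tilde w>0\}$ and $f_0=rK-\sum_iq_ie^{x_i}$, near $X_0$,
\[
\cH'\tilde w=\big(\lambda\tilde w(\cdot+z)-f_0\big)\chi_O .
\]

Suppose that $\Gamma$ is $C^3$ near $X_0$. Let $O'$ be the region above the graph of the third order Taylor polynomial of $g$. The symmetric difference of $O$ and $O'$ occupies a fraction $o(\rho^2)$ of $Q_\rho(X_0)$. The surface $\partial O'$ is analytic and noncharacteristic. By the Cauchy--Kovalevskaya theorem there is an analytic $w_0$ near $X_0$, with zero Cauchy data on $\partial O'$, such that $\cH'w_0=-f_0$. Then $Z=\tilde w-w_0\chi_{O'}$ vanishes outside $O\cup O'$, and
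\begin{equation}\label{Zeq}
\cH'Z=\lambda\tilde w(\cdot+z)\chi_O-f_0(\chi_O-\chi_{O'}).
\end{equation}
The mean of the absolute value over $Q_\rho(X_0)$ is $O(\rho^2)$ for the first term on the right, and $o(\rho^2)$ for the second.

\emph{Step 3.} Let $\theta(\rho)$ be the supremum, over $\rho\le s\le\rho_0$, of $s^{-4}$ times the mean of $|Z|$ over $Q_s(X_0)$. If $\theta$ is unbounded, there are $\rho_k\to0$ such that
\[
Z_k(X)=\frac{Z(X_0+\rho_k\circ X)}{\theta(\rho_k)\rho_k^4}
\]
is bounded in $L^1_{\rm loc}$ and $|Z_k|$ has mean at least $\frac12$ over $Q_1$. By \eqref{Zeq}, the right hand sides of the rescaled equations tend to $0$ in $L^1_{\rm loc}$. The fundamental solution of $\cH^0$ and its spatial gradient are locally integrable, so $(Z_k)$ is compact in $L^1_{\rm loc}$. A limit is nonzero, solves $\cH^0Z_\infty=0$, and vanishes in $\{x\cdot n_0<0\}$. This is impossible, since solutions of this equation are analytic in $x$.

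So $\theta$ is bounded. By \eqref{far} and \eqref{Zeq}, some sequence $\rho^{-4}Z(X_0+\rho\circ X)$ converges to a solution of
\[
\cH^0Z_\infty=\lambda a\big((x\cdot n_1)^+\big)^2\chi_{\{x\cdot n_0>0\}},\qquad Z_\infty=0\ \text{ in }\{x\cdot n_0<0\}.
\]
The right hand side is locally bounded, so $Z_\infty$ is continuous. By analyticity in $x$, it vanishes in $\{x\cdot n_1<0\}$. Let $a'=\lambda a/(12\,n_1\cdot An_1)$. The function $Z_\infty+a'((x\cdot n_1)^+)^4$ is annihilated by $\cH^0$ in $\{x\cdot n_0>0\}$ and vanishes where $x\cdot n_1<0$. So it vanishes in all of $\{x\cdot n_0>0\}$. But then $Z_\infty$ jumps across $\{x\cdot n_0=0,\ x\cdot n_1>0\}$, a contradiction.
\end{proof}

\section{Analytic Regularity}

In this section $d=1$ and $A=a>0$. By Lemma \ref{lem:lip}, $\cE=\{x\le g(t)\}$ with $g$ locally Lipschitz. We use the following result of Henry \cite[Theorem 3.4.4 and Corollary 3.4.6]{H}.

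\begin{lemma}\label{lem:henry}
Let $\cA$ be a sectorial operator on a Banach space $\cX$, with fractional power spaces $\cX^\gamma$. Let $0\le\gamma<1$, and let $F$ be a real analytic map from an open set $\mathcal U\subset\cX^\gamma$ to $\cX$. Then every mild solution $Z\in C([t_1,t_2];\mathcal U)$ of $Z_t+\cA Z=F(Z)$ is real analytic from $(t_1,t_2)$ to $\cX^\gamma$.
\end{lemma}

We take $\cX=L^2((0,\infty),e^{-2y}dy)$, with norm $\|\cdot\|$, and
\[
\cV=\{Z\in\cX:\ Z'\in\cX,\ Z(0)=0\}.
\]
Functions are extended by zero to $y<0$. The map $Z\mapsto Z(\cdot+z)$ has norm at most $e^z$ on $\cX$.

By Taylor's formula, the jumps with $|z|\le\delta\le1$ contribute $k*Z''$ to $\cL Z$. Here $k\ge0$ is supported in $[-\delta,\delta]$, and $\|k\|_1=\frac12\int_{|z|\le\delta}z^2\nu(dz)$. By \eqref{levy} we can fix $\delta$ with $e^\delta\|k\|_1\le a/2$. Then
\[
\cL Z=(aZ'+k*Z')'+b'Z'+\mathcal RZ,\qquad\mathcal RZ=\int_{|z|>\delta}\big(Z(\cdot+z)-Z\big)\nu(dz)-rZ,
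\]
for some $b'\in\R$. The operator $\mathcal R$ is bounded on $\cX$ by \eqref{put}. For large $\mu$, the form of $\mu-\cL$,
\[
(Z,\phi)\mapsto\int_0^\infty(aZ'+k*Z')(\phi e^{-2y})'\,dy+\langle\mu Z-b'Z'-\mathcal RZ,\phi\rangle_\cX,
\]
is bounded and coercive on $\cV$. Let $\cA$ be the associated operator. It is sectorial on $\cX$, and $e^{-t\cA}$ decays exponentially.

The key point is that the flux at the boundary is of lower order than $\cA$, whatever $\nu$ is.

\begin{lemma}\label{lem:flux}
Let $\gamma>3/4$. Then $\cX^\gamma$ embeds continuously in $\cV$, its elements belong to $C^1([0,\infty))$, and $\Phi(Z):=Z'(0+)$ is a bounded functional on $\cX^\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of continuous functions $F$ on $[0,\infty)$ with finite norm $\sup e^{-y}|F|$. For $Z$ in the domain of $\cA$, coercivity gives $\|Z\|_\cV^2\le C\|Z\|\|\cA Z\|$. The function $\zeta=aZ'+k*Z'$ on $(0,\infty)$ satisfies
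\[
\|\zeta\|\le C\|Z\|_\cV,\qquad\|\zeta'\|\le C\|\cA Z\| .
\]
By the one dimensional Sobolev inequality, $\zeta\in\mathcal C$ and $\|\zeta\|_{\mathcal C}\le C\|Z\|_\cV^{1/2}\|\cA Z\|^{1/2}$.

Convolution with $k$, followed by restriction to the half-line, has norm at most $a/2$ on both $\cX$ and $\mathcal C$. So $Z'$ is recovered from $\zeta$ by a Neumann series that converges in both spaces. Thus $Z'\in\mathcal C$, and
\[
\|Z\|_\cV+\|Z'\|_{\mathcal C}\le C\|Z\|^{1/4}\|\cA Z\|^{3/4}.
\]
For $Z=e^{-t\cA}F$ the right hand side is at most $Ct^{-3/4}e^{-ct}\|F\|$. The lemma follows because $\cA^{-\gamma}$ is a constant multiple of $\int_0^\infty t^{\gamma-1}e^{-t\cA}\,dt$.
\end{proof}

\begin{theorem}\label{thm:analytic}
Assume \eqref{put} and $d=1$. Then $g$ is real analytic in $(0,\infty)$.
\end{theorem}

\begin{proof}
Fix $0<t_1<t_2$. The constants below are uniform for $t$ near $[t_1,t_2]$.

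\emph{Step 1.} Let $P=u_t$. In $\{x>g(t)\}$ we have $\cH Y=rK$ and $\cH P=0$. By Lemma \ref{lem:c11} and \eqref{PY},
\[
0\le Y+P\le C\min\{1,(x-g(t))^+\},\qquad Y,P\ge0 .
\]
Apply Lemma \ref{lem:int} at the scale $\rho=c\min\{1,x-g(t)\}$ to the rescalings of $Y/\rho$ and $P/\rho$, which grow at most linearly. It shows that $Y$ and $P$ are uniformly Lipschitz in $x$. Set
\[
Z(y,t)=(\hat Y,\hat P)(y,t):=(Y,P)(y+g(t),t).
\]
Then $Z$ is bounded in $\cV^2$. Since $\cL$ commutes with translations,
\begin{equation}\label{system}
Z_t+\cA Z=\mu Z+g'(t)Z_y+(rK,0)
\end{equation}
in the weak sense. The chain rule used here is valid because $g$ is Lipschitz and $Y,P\in W^{2,1}_{p,\rm loc}$ in $\{x>g(t)\}$. The right hand side of \eqref{system} is bounded in $\cX^2$. By uniqueness of weak solutions, $Z$ is given by Duhamel's formula. Hence $Z$ is continuous on $(t_1,t_2]$ with values in $(\cX^\gamma)^2$, where we fix $\gamma=7/8$. By \eqref{hopf}, $\Phi(\hat Y)\ge c>0$.

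\emph{Step 2.} Let $W(y,t)=\tilde w(y+g(t),t)$. Since $\tilde w_x=Y+\tilde w$, for $y>0$ and $t_1<s_1<s_2<t_2$ we have
\[
W(y,s_2)-W(y,s_1)=\int_{s_1}^{s_2}\big(\hat P+g'(\hat Y+W)\big)(y,t)\,dt .
\]
By \eqref{growth}, $W=O(y^2)$. Divide by $y$ and let $y\to0$. Dominated convergence gives
\[
\int_{s_1}^{s_2}\big(\Phi(\hat P)+g'\Phi(\hat Y)\big)\,dt=0 .
\]
Therefore
\begin{equation}\label{speed}
g'=-\Phi(\hat P)/\Phi(\hat Y).
\end{equation}

\emph{Step 3.} Substituting \eqref{speed} in \eqref{system}, we find $Z_t+\cA Z=F(Z)$ with
\[
F(Z)=\mu Z-\frac{\Phi(\hat P)}{\Phi(\hat Y)}\,Z_y+(rK,0).
\]
By Lemma \ref{lem:flux}, $F$ is real analytic from the open set $\{\Phi(\hat Y)>0\}\subset(\cX^\gamma)^2$ to $\cX^2$. Lemma \ref{lem:henry} shows that $Z$ is real analytic on $(t_1,t_2)$ with values in $(\cX^\gamma)^2$. By \eqref{speed}, $g'$ is real analytic on $(t_1,t_2)$. Since $t_1$ and $t_2$ were arbitrary, the proof is complete.
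\end{proof}

\end{document}
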